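\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Weakly indecomposable convex bodies]{Weakly indecomposable convex bodies and the linearized Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on the Bezout inequality for mixed volumes, Saroglou, Soprunov, and Zvavitch called a convex body $K$ weakly decomposable if the surface area measure of $K+M$ is absolutely continuous with respect to that of $K$ for some $M$ not homothetic to $K$. They suggested that every convex body other than a simplex has this property. We show that in every dimension $n\geq3$ most convex bodies, in the sense of Baire category, do not have it. We also find the sharp form of their question. A quantitative version of weak indecomposability holds with exponent $1/2$ for most convex bodies, and with a larger exponent only for simplices.

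The second statement rests on a theorem of independent interest: the solution of the Minkowski problem is differentiable along bounded changes of the density at every convex body, with no regularity assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Bezout's bound for the degree of an intersection has a counterpart in convex geometry. Soprunov and Zvavitch \cite{SZ} deduced from the Bernstein--Kushnirenko--Khovanskii theorem that every $n$-simplex $K$ satisfies
\begin{equation}\label{e:B}
V(L_1,L_2,K[n-2])V_n(K)\leq V(L_1,K[n-1])V(L_2,K[n-1])
\end{equation}
for all convex bodies $L_1,L_2\subset\R^n$, and they conjectured that no other convex body does. Saroglou, Soprunov, and Zvavitch proved this for polytopes \cite{SSZ1} and for $n=3$ \cite{SSZ2}. Langharst and Wang \cite{LW} recently proved it in general.

The work \cite{SSZ2} led to a structural question about Minkowski addition. Call $K$ \emph{weakly decomposable} if there is a compact convex set $M$, neither a point nor a homothet of $K$, such that the surface area measure $S_{K+M}$ is absolutely continuous with respect to $S_K$. Otherwise call $K$ \emph{weakly indecomposable}. By \cite[Section 5]{SSZ2}, weakly decomposable bodies violate \eqref{e:B}, and they include all decomposable bodies and all polytopes except simplices. It was suggested there that simplices are the only weakly indecomposable bodies; see also \cite{Sz}. This is true in the plane, where $S_{K+M}=S_K+S_M$. The arguments of \cite{LW} bypass the question.

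We show that for $n\geq 3$ the answer is negative, and that weak indecomposability is in fact the typical behavior. For a compact convex set $M$ write the Lebesgue decomposition of the mixed area measure as
$$
S(M,K[n-2],\cdot)=f_MS_K+\nu_M,\qquad \nu_M\perp S_K .
$$
If $S_{K+M}\ll S_K$, then $\nu_M=0$. A property holds for \emph{most} convex bodies if it holds on a dense $G_\delta$ set in the Hausdorff metric.

\begin{Th}\label{T:most}
Let $n\geq3$. Most convex bodies in $\R^n$ are weakly indecomposable. More precisely, for most $K$ every compact convex set $M$ satisfies
\begin{equation}\label{e:reverse}
f_M^2\,S_K\leq S(M,M,K[n-3],\cdot),
\end{equation}
and $\nu_M=0$ only if $M$ is a point or a homothet of $K$. The same is true for most origin-symmetric convex bodies.
\end{Th}

This strengthens the classical fact that most convex bodies are indecomposable \cite[Section 3.2]{Sch}. Note that \eqref{e:reverse} goes in the direction opposite to the Aleksandrov--Fenchel inequality. Category theorems on curvature, such as that of Zamfirescu \cite{Za}, compare $K$ with one fixed body, the ball. The difficulty here is that $M$ is chosen after $K$ and can imitate it at every scale.

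Simplices are nevertheless singled out once the question is made quantitative. Place the origin in the interior of $K$, and call $M$ \emph{normalized} if $V(M,K[n-1])=V_n(K)$. For such $M$ put
$$
\delta_K(M)=\big\|S(M,K[n-2],\cdot)-S_K\big\|,\qquad \sigma_K(M)=\|\nu_M\|,
$$
where $\|\mu\|=\frac{1}{nV_n(K)}\int h_K\,d|\mu|$ is a weighted total variation norm.

\begin{Th}\label{T:simplex}
Let $n\geq 3$. For most convex bodies $K$ one has $\delta_K(M)\leq\sqrt{8\,\sigma_K(M)}$ for all normalized $M$. For an arbitrary convex body $K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is a simplex;
\item[(ii)] the inequality \eqref{e:B} holds for all $L_1,L_2$;
\item[(iii)] $f_M\leq1$ holds $S_K$-almost everywhere, for all normalized $M$;
\item[(iv)] there are $C>0$ and $\alpha>1/2$ such that $\delta_K(M)\leq C\sigma_K(M)^\alpha$ for all normalized $M$.
\end{enumerate}
\end{Th}

The equivalence of (i) and (ii) is the theorem of Langharst and Wang. The step from (ii) to (iii) is the Wulff shape argument of \cite{SSZ2}. What is new is that the local conditions (iii) and (iv) already force $K$ to be a simplex, and that the exponent $1/2$ is the exact threshold. In particular, the variational method of \cite{SSZ2} can be completed in all dimensions.

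The tool that completes it is dual to the differentiation of Wulff shapes. Instead of perturbing the support function, we perturb the surface area measure. Consider the bilinear form
\begin{equation}\label{e:E}
E(\varphi,\psi)=\frac{V(\varphi,K[n-1])V(\psi,K[n-1])}{V_n(K)}-V(\varphi,\psi,K[n-2])
\end{equation}
on differences of support functions. It is positive semidefinite, and \eqref{e:B} says that $E(h_{L_1},h_{L_2})\geq0$.

\begin{Th}\label{T:dif}
Let $K$ be any convex body in $\R^n$, $n\geq 3$, and let $g\in L^\infty(S_K)$ satisfy
\begin{equation}\label{e:g}
\int_{\Sp} g\,h_{K+z}\,dS_K=0\quad\text{for all }z\in\R^n.
\end{equation}
For small $|t|$ let $M_t$ be the convex body with $S_{M_t}=(1+tg)S_K$, translated so that $\int(h_{M_t}-h_K)\,u\,dS_K(u)=0$. Then, as $t\to0$:
\begin{enumerate}
\item[(a)] For $0\leq j\leq n-1$ we have, in total variation,
$$S(M_t[j],K[n-1-j],\cdot)=\Big(1+\frac{j}{n-1}\,tg\Big)S_K+O(t^2).$$
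\item[(b)] The quotient $(h_{M_t}-h_K)/t$ converges, in the norm given by $E$ and in $L^2(S_K)$, to the weak solution $v$ of the linearized equation $(n-1)S(v,K[n-2],\cdot)=gS_K$.
\item[(c)] For $0\leq j\leq n$ we have
$$V(M_t[j],K[n-j])=V_n(K)+\tfrac12\,j(n-1-j)E(v,v)\,t^2+o(t^2).$$
\end{enumerate}
\end{Th}

Weak solutions are defined in Section \ref{S:dif}. Condition \eqref{e:g} combines Minkowski's necessary condition with a normalization that can always be achieved by rescaling. For smooth $K$ of positive curvature and smooth $g$, the theorem follows from elliptic theory. For general bodies there are stability estimates (see \cite[Section 8.5]{Sch} and \cite{BMR}), but we know of no earlier result that gives a derivative.

Szusterman \cite[Definition 7]{Sz} states the question of \cite{SSZ2} with inclusion of supports in place of absolute continuity. Theorem \ref{T:most} does not answer this version, because $\supp S_K=\Sp$ for most $K$. It also has a negative answer.

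\begin{Th}\label{T:support}
Let $n\geq3$. There is a dense set of convex bodies $K$ in $\R^n$ such that $\supp S_{K+M}\subseteq\supp S_K$ holds only if $M$ is a point or a homothet of $K$.
\end{Th}

Thus the weakly decomposable and the weakly indecomposable bodies are both dense. We do not obtain an explicit description of either class.

Let us outline the proofs. For Theorem \ref{T:dif}, a pointwise inequality bounds each mixed area measure from below by the expected one. The Aleksandrov--Fenchel inequality then shows that the total masses agree up to $O(t^2)$, which leaves no room for anything else. For Theorem \ref{T:most} we show that \eqref{e:reverse} holds on average near the top facet of a truncated simplex, up to an error carried by a set of zero surface area measure. A typical body has approximate copies of this configuration on a fixed proportion of its boundary at infinitely many scales. Theorem \ref{T:support} comes from simple polytopes all of whose summands are nearly homothetic to them.

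\section{Preliminaries}

\subsection{Basic definitions}
Our general reference is \cite{Sch}, and $n\geq3$ throughout. A convex body is a compact convex set with non-empty interior. We write $h_L$ for the support function of $L$, extended $1$-homogeneously to $\R^n$, and $L^u$ for the face with outer normal $u$. The closed ball with center $x$ and radius $r$ is $B(x,r)$. Integrals without a domain are over $\Sp$.

Let $\mathcal D$ be the space of differences of support functions. Mixed volumes and mixed area measures extend to $\mathcal D$ by multilinearity, and
\begin{equation}\label{e:int}
V(\varphi,L_1,\dots,L_{n-1})=\frac1n\int\varphi\,dS(L_1,\dots,L_{n-1},\cdot).
\end{equation}
We use the following standard facts.
\begin{itemize}
\item Mixed area measures are weakly continuous in the bodies. Their restriction to an open set $U\subset\Sp$ depends only on the support functions on $U$.
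\item $S(L_1,\dots,L_{n-1},\{u\})$ is the $(n-1)$-dimensional mixed volume of $L_1^u,\dots,L_{n-1}^u$.
\item If $A\in GL(n)$ and $\varphi$ is continuous and $1$-homogeneous, then
\begin{equation}\label{e:cov}
\int\varphi\circ A^T\,dS(AL_1,\dots,AL_{n-1},\cdot)=|\det A|\int\varphi\,dS(L_1,\dots,L_{n-1},\cdot).
\end{equation}
\item (Minkowski's theorem.) A finite measure on $\Sp$ with barycenter $0$ that is not concentrated on a great subsphere is $S_M$ for a convex body $M$, unique up to translation. If $S_{M_m}\to S_M$ weakly, then suitable translates of $M_m$ converge to $M$.
\item (Aleksandrov--Fenchel inequality.) If $\mathcal C$ is an $(n-2)$-tuple of convex bodies and $\varphi\in\mathcal D$, then
\begin{equation}\label{e:AF}
V(\varphi,K,\mathcal C)^2\geq V(\varphi,\varphi,\mathcal C)\,V(K,K,\mathcal C).
\end{equation}
\end{itemize}

\subsection{A Poincar\'e inequality}
Fix a convex body $K$ with the origin in its interior. For $\varphi\in\mathcal D$ let $\Pi\varphi$ be the unique function of the form $\varphi-\lambda h_K-\la z,\cdot\ra$ with
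$$\int\Pi\varphi\,dS_K=0\quad\text{and}\quad\int\Pi\varphi(u)\,u\,dS_K(u)=0.$$
Here $\lambda=V(\varphi,K[n-1])/V_n(K)$. The next lemma goes back to Kolesnikov and Milman \cite{KM}; see also \cite[Section 6]{SvH}. We recall the proof because we need it on all of $\mathcal D$.

\begin{Lemma}\label{L:P}
There is $C_K>0$ such that $\int(\Pi\varphi)^2dS_K\leq C_KE(\varphi,\varphi)$ for all $\varphi\in\mathcal D$.
\end{Lemma}

\begin{proof}
By approximation it suffices to treat smooth $\varphi$ and smooth $K$ of positive curvature with $B(0,r)\subset K\subset B(0,R)$, and to obtain a constant depending only on $n,r,R$. Subtracting a multiple of $h_K$ changes neither side, so assume $\int\varphi\,dS_K=0$.

View $\varphi$ as a function on $\partial K$ through the Gauss map $N$, and let $w$ be harmonic in $K$ with $\partial_Nw=\varphi$. Let $\mathrm{II}$ be the second fundamental form, $H$ its trace, and $\nabla_\partial$ the tangential gradient. Reilly's formula gives
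\begin{align*}
-\int_K\|\nabla^2w\|^2&=\int_{\partial K}\big(H\varphi^2-2\la\nabla_\partial\varphi,\nabla_\partial w\ra+\mathrm{II}(\nabla_\partial w,\nabla_\partial w)\big)\\
&\geq\int_{\partial K}\big(H\varphi^2-\mathrm{II}^{-1}(\nabla_\partial\varphi,\nabla_\partial\varphi)\big).
\end{align*}
The last integral equals $n(n-1)V(\varphi,\varphi,K[n-2])=-n(n-1)E(\varphi,\varphi)$. Let $z$ be the mean of $\nabla w$ over $K$. Since $\varphi-\la z,N\ra=\la\nabla w-z,N\ra$, the Poincar\'e and trace inequalities on $K$ yield
$$\int(\varphi-\la z,\cdot\ra)^2dS_K\leq C(n,r,R)\int_K\|\nabla^2w\|^2.$$
The left-hand side is at least $\int(\Pi\varphi)^2dS_K$.
\end{proof}

\subsection{Mixed volumes with polytopes}
Let $Z$ be an $n$-polytope. The unit normals of an $(n-2)$-face of $Z$ form a great circle arc $e$ of length less than $\pi$, joining two facet normals. Let $\mathcal P=(P_1,\dots,P_{n-2})$ be polytopes whose support functions are linear on each normal cone of $Z$. Denote by $\omega_e(\mathcal P)$ the $(n-2)$-dimensional mixed volume of $P_1^u,\dots,P^u_{n-2}$, for $u$ in the relative interior of $e$. Primes denote derivatives in the arc length $s$. The following formula is known; see \cite[Section 5]{SvH}.

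\begin{Lemma}\label{L:arcs}
For $\varphi,\psi\in\mathcal D$,
$$V(\varphi,\psi,\mathcal P)=\frac1{n(n-1)}\sum_e\omega_e(\mathcal P)\int_e(\varphi\psi-\varphi'\psi')\,ds.$$
In particular, on the relative interior of $e$ the measure $S(M,\mathcal P,\cdot)$ equals $\frac{\omega_e(\mathcal P)}{n-1}(h_M''+h_M)$.
\end{Lemma}

\begin{proof}
By linearity and approximation, let $\psi=h_M$ with $M$ a polytope. Cut the arcs into pieces on which $\psi''+\psi=0$. Apply \eqref{e:int} in $u^\perp$ to the faces with normal $u$. This shows that the mass of $S(M,\mathcal P,\cdot)$ at $u$ is $\frac1{n-1}\sum\omega_e(\mathcal P)\psi'(u)$, where the sum is over the directions in which an arc leaves $u$. Now integrate by parts on each piece.
\end{proof}

\section{Differentiation of the Minkowski problem}\label{S:dif}

We start with a pointwise inequality. It is the analogue for convex bodies of an inequality for mixed complex Monge--Amp\`ere measures due to Ko\l odziej and Dinew \cite{Di}.

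\begin{Lemma}\label{L:point}
Let $K,M$ be convex bodies with $S_M=\rho S_K$, where $\rho$ lies between two positive constants. Then for $0\leq j\leq n-1$,
$$S(M[j],K[n-1-j],\cdot)\geq\rho^{j/(n-1)}S_K .$$
\end{Lemma}

\begin{proof}
For polytopes this is the inequality
$$V(M^u[j],K^u[n-1-j])\geq V_{n-1}(M^u)^{\frac{j}{n-1}}V_{n-1}(K^u)^{1-\frac j{n-1}},$$
which follows from the Aleksandrov--Fenchel inequality in $u^\perp$.

Next let $\rho$ be continuous, and take polytopes $K_m\to K$. The matrix $\int uu^TdS_K$ is invertible, so there are $z_m\to0$ such that $(\rho+\la z_m,\cdot\ra)S_{K_m}$ has barycenter $0$. For large $m$ this is the surface area measure of a polytope $M_m$, and $M_m\to M$ after translations. The inequality for $K_m,M_m$ passes to the limit.

Finally, approximate a general $\rho$ in $L^1(S_K)$ by continuous functions lying between the same constants. Correct the barycenters in the same way and pass to the limit again.
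\end{proof}

Let $\mathcal H$ be the Hilbert space obtained by completing $\mathcal D$, modulo the null space of $E$, in the inner product $E$. By Lemma \ref{L:P}, $\Pi$ extends to a bounded operator $\mathcal H\to L^2(S_K)$. If $g$ satisfies \eqref{e:g}, then $\int\varphi g\,dS_K=\int(\Pi\varphi)g\,dS_K$ is a bounded functional on $\mathcal H$. Hence there is a unique $v\in\mathcal H$ with
\begin{equation}\label{e:weak}
E(v,\varphi)=-\frac1{n(n-1)}\int\varphi g\,dS_K\qquad\text{for all }\varphi\in\mathcal D.
\end{equation}
This is the weak solution in Theorem \ref{T:dif}. As a function in $L^2(S_K)$ it is represented by $\Pi v$.

\begin{proof}[Proof of Theorem \ref{T:dif}]
We may assume that the origin is interior to $K$. Put
$$w=h_{M_t}-h_K,\qquad V_j=V(M_t[j],K[n-j]),\qquad S_j=S(M_t[j],K[n-1-j],\cdot).$$
By Minkowski's theorem $M_t\to K$. From \eqref{e:int} and \eqref{e:g} we get
\begin{equation}\label{e:b}
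V_{n-1}=V_0,\qquad b:=V_1-V_n=-\frac tn\int wg\,dS_K.
\end{equation}
In particular $b\to0$. The ratios $q_j=V_j/V_{j-1}$ are non-increasing by \eqref{e:AF}, and $q_1\cdots q_{n-1}=1$. Hence $q_1\geq1\geq q_n$ and $b=V_0(q_1-q_n)\geq0$. It follows that
\begin{equation}\label{e:Vj}
V_j=V_0+O(b),\qquad 0\leq j\leq n.
\end{equation}

For $1\leq j\leq n-1$ let $\mathcal C_j=(M_t[j-1],K[n-1-j])$ and
$$E_j(\varphi,\psi)=\frac{V(\varphi,K,\mathcal C_j)V(\psi,K,\mathcal C_j)}{V(K,K,\mathcal C_j)}-V(\varphi,\psi,\mathcal C_j).$$
These forms are positive semidefinite by \eqref{e:AF}, and $E_1=E$. We have
\begin{equation}\label{e:second}
E_j(w,w)=\frac{(V_j-V_{j-1})^2}{V_{j-1}}+2V_j-V_{j-1}-V_{j+1}.
\end{equation}
The second differences telescope, so \eqref{e:b} and \eqref{e:Vj} give
\begin{equation}\label{e:sum}
\sum_{j=1}^{n-1}E_j(w,w)=b+O(b^2).
\end{equation}
Thus $E(w,w)\leq2b$ for small $t$. On the other hand, \eqref{e:b} and Lemma \ref{L:P} give $b\leq C|t|\sqrt{E(w,w)}$. We conclude that
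$$b=O(t^2),\qquad E(w,w)=O(t^2).$$

(a) By Lemma \ref{L:point} the measure $S_j-(1+tg)^{j/(n-1)}S_K$ is non-negative. The integral of $h_K$ against it is
$$nV_j-\int h_K(1+tg)^{j/(n-1)}dS_K=O(t^2),$$
by \eqref{e:Vj} and \eqref{e:g}. Since $h_K$ is bounded below by a positive constant, the total mass of this measure is $O(t^2)$. This proves (a).

(b) Let $v_t=w/t$ and fix $\varphi\in\mathcal D$. We have $V(w,K,\mathcal C_j)=V_j-V_{j-1}=O(t^2)$. So (a) and \eqref{e:weak} imply
$$E_j(v_t,\varphi)=O(t)-\frac1{nt}\int\varphi\,d(S_j-S_{j-1})\longrightarrow E(v,\varphi).$$
Since $v_t$ is bounded in $\mathcal H$, the case $j=1$ shows that $v_t\to v$ weakly in $\mathcal H$. Therefore, by \eqref{e:b} and \eqref{e:weak},
\begin{equation}\label{e:blim}
b/t^2=(n-1)E(v,v_t)\longrightarrow(n-1)E(v,v).
\end{equation}
Next, $E_j(v_t,v_t)\geq2E_j(v_t,\varphi)-E_j(\varphi,\varphi)$, and $E_j(\varphi,\varphi)\to E(\varphi,\varphi)$ because $M_t\to K$. Let first $t\to0$ and then $\varphi\to v$ in $\mathcal H$. This gives $\liminf E_j(v_t,v_t)\geq E(v,v)$ for every $j$. By \eqref{e:sum} and \eqref{e:blim}, the sum of these $n-1$ quantities tends to $(n-1)E(v,v)$. Hence
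\begin{equation}\label{e:each}
E_j(v_t,v_t)\longrightarrow E(v,v),\qquad 1\leq j\leq n-1.
\end{equation}
For $j=1$ this turns weak convergence in $\mathcal H$ into strong convergence. In particular $\Pi v_t\to\Pi v$ in $L^2(S_K)$.

It remains to write $v_t-\Pi v_t=\lambda_th_K+\la z_t,\cdot\ra$. Here $\lambda_t=(V_1-V_0)/(tV_0)=O(t)$, and then $z_t=O(t)$ by our choice of translation. So $v_t\to\Pi v$ in $L^2(S_K)$.

(c) By \eqref{e:second} and \eqref{e:each}, all second differences of the sequence $(V_j)$ equal $-E(v,v)t^2+o(t^2)$. Together with $V_{n-1}=V_0$ this gives (c).
\end{proof}

\section{Proof of Theorem \ref{T:most}}

For a compact convex set $M$, a convex body $K$, and $t\geq0$, define the signed measure
$$\mu_{K,M,t}=S(M,M,K[n-3],\cdot)-2t\,S(M,K[n-2],\cdot)+t^2S_K .$$
Inequality \eqref{e:reverse} will follow once we know that the absolutely continuous part of this measure is non-negative for all $t\geq 0$.

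\subsection{The truncated simplex.}
Write $\R^n=\R^{n-1}\times\R$. Fix an $(n-1)$-simplex $\Delta\subset\R^{n-1}$ that contains the origin in its interior and lies in the ball of radius $1/2$ about it. Let
$$Z^+=\conv\big(\{e_n\}\cup(2\Delta\times\{-1\})\big),\qquad Z=\conv\big((\Delta\times\{0\})\cup(2\Delta\times\{-1\})\big).$$
So $Z$ is the simplex $Z^+$ with its apex cut off. Its facet normals are $\pm e_n$ and the directions of $(w_i,1)$, where $w_1,\dots,w_n$ are the vertices of the polar of $\Delta$. The arcs of $Z$ are of three kinds: \emph{top} arcs end at $e_n$, \emph{bottom} arcs end at $-e_n$, and the others are \emph{side} arcs. Put
$$\theta(y,s)=(h_{Z^+}-h_Z)(y,s)=(s-h_\Delta(y))_+,\qquad\Gamma=\{(y,s):h_\Delta(y)<2s\}.$$
The open cone $\Gamma$ contains the side arcs and the support of $\theta|_{\Sp}$. The function $\theta$ vanishes at all facet normals of $Z$ except $e_n$.

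\begin{Prop}\label{P:model}
There is a continuous $1$-homogeneous function $\chi\geq0$, which vanishes at all facet normals of $Z$ and whose restriction to $\Sp$ has compact support in $\Gamma$, such that
\begin{equation}\label{e:model}
\int\theta\,d\mu_{Z,M,t}+2t\int\chi\,dS(M,Z[n-2],\cdot)\geq0
\end{equation}
for all compact convex sets $M$ and all $t\geq0$.
\end{Prop}

\begin{proof}
Let $\mathcal B(\varphi,\psi)=nV(\theta,\varphi,\psi,Z[n-3])$. By Lemma \ref{L:arcs},
$$\mathcal B(\varphi,\psi)=\frac1{n-1}\sum_e\kappa_e\int_e(\varphi\psi-\varphi'\psi')\,ds,$$
where $\kappa_e=\omega_e(Z^+,Z[n-3])-\omega_e(Z[n-2])$. On a bottom arc $Z$ and $Z^+$ have the same face, so $\kappa_e=0$. On a top arc the face of $Z^+$ is a point, so $\kappa_e<0$. Also
$$m:=\mathcal B(h_Z,h_Z)=\int\theta\,dS_Z=V_{n-1}(\Delta)>0.$$

The vectors $(w_i,1)$ form a basis, and $e_n=\sum c_i(w_i,1)$ with $c_i>0$. Let $\lambda=\sum c_ih_M(w_i,1)-h_M(e_n)$, which is non-negative by subadditivity. The same expression for $h_Z$ equals $1$. Hence there is $z\in\R^n$ such that
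$$\varphi=h_M-\lambda h_Z-\la z,\cdot\ra$$
vanishes at the endpoints of all top and side arcs. Since $h_Z''+h_Z=0$ on every arc, integration by parts gives $\mathcal B(\varphi,h_Z)=0$. Therefore
\begin{equation}\label{e:split}
\mathcal B(h_M,h_Z)=\lambda m,\qquad\mathcal B(h_M,h_M)=\lambda^2m+\mathcal B(\varphi,\varphi).
\end{equation}

For a top or side arc put $I_e=\int_e(\varphi'^2-\varphi^2)\,ds$. The arc is shorter than $\pi$, so Wirtinger's inequality gives $I_e\geq c\int_e\varphi'^2\,ds$ with $c>0$ depending only on $Z$. In particular the top arcs contribute a non-negative amount to $\mathcal B(\varphi,\varphi)$.

On the relative interior of a side arc consider the measure $\eta_e=\varphi''+\varphi=h_M''+h_M\geq 0$. We have $|\varphi(s)|\leq\sqrt{\dist(s,\partial e)\,I_e/c}$ and $I_e=-\int\varphi\,d\eta_e$. Hence
$$\sqrt{I_e}\leq c^{-1/2}\int_e\sqrt{\dist(s,\partial e)}\,d\eta_e(s).$$
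By Lemma \ref{L:arcs}, $\eta_e$ is a fixed positive multiple of the restriction of $S(M,Z[n-2],\cdot)$ to the relative interior of $e$. Choose $\chi$ as in the statement, equal on each side arc to a large constant times $\sqrt{\dist(s,\partial e)}$. If the constant is large enough, then for all $M$
$$\mathcal B(\varphi,\varphi)\geq-m\beta^2,\qquad\text{where }\ \beta=\frac1m\int\chi\,dS(M,Z[n-2],\cdot).$$

Since $\theta\geq0$, we also have $\mathcal B(h_M,h_M)\geq0$. With $a=(\lambda-\beta)_+$, \eqref{e:split} now gives $\mathcal B(h_M,h_M)\geq m(\lambda^2-\beta^2)_+\geq ma^2$. So the left-hand side of \eqref{e:model} is at least
$$m(a^2-2t\lambda+t^2+2t\beta)\geq m(a-t)^2\geq0.\qedhere$$
\end{proof}

Fix such a $\chi$, and a constant $C_0$ with $\chi(y,s)\leq C_0s$ on $\Gamma$.

\subsection{Inserting truncated simplices into the boundary.}
Let $\mathcal L$ be the set of $1$-Lipschitz functions $\zeta:\Sp\to[0,1]$. For $p>0$ and $k\in\mathbb N$, let $\mathcal U_k$ be the set of convex bodies $K$ for which there are continuous functions $\Theta:\Sp\to[0,1]$ and $X:\Sp\to[0,C_0]$ such that
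\begin{gather}
\int X\,dS_K<\frac1k,\label{e:U1}\\
\int\zeta\Theta\,dS_K>p\int\zeta\,dS_K-\frac1k,\label{e:U2}\\
\int\zeta\Theta\,d\mu_{K,M,t}+2t\int\zeta X\,dS(M,K[n-2],\cdot)>-\frac1k\label{e:U3}
\end{gather}
for all $\zeta\in\mathcal L$, all compact convex $M\subseteq B(0,1)$, and all $t\in[0,1]$. The triple $(\zeta,M,t)$ ranges over a compact set, and the integrals are jointly continuous in $(K,\zeta,M,t)$. So $\mathcal U_k$ is open.

\begin{Prop}\label{P:dense}
There is $p=p(n)>0$ such that every $\mathcal U_k$ is dense in the space of convex bodies. Its origin-symmetric members are dense in the space of origin-symmetric convex bodies.
\end{Prop}

\begin{proof}
It suffices to approximate a body $K_0$ that is a finite intersection of distinct balls of a common radius $R$. Almost every point of $\partial K_0$ lies on only one of the bounding spheres. Choose a compact set $Y$ of such points whose complement in $\partial K_0$ has area less than $1/(2k)$.

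\emph{One truncation.} Let $x\in Y$ have outer normal $u$ and lie on the boundary of the ball $D$. For $0<r\leq R/2$ put $A=O\operatorname{diag}(r,\dots,r,r^2/R)$, where $O$ is orthogonal and $Oe_n=u$. Use the coordinates $(\xi,\tau)\mapsto x+A(\xi,\tau)$. In them,
$$D=\{2\tau+|\xi|^2+(r/R)^2\tau^2\leq0\}.$$
This set contains $Z-e_n$, on which $|\xi|\leq1$ and $-2\leq\tau\leq-1$.

Let $W$ be the intersection of the supporting half-spaces of $Z-e_n$ with outer normals in $\Gamma$. If $\ell$ bounds $|y|$ for $(y,1)\in\Gamma$, then $W\supseteq\{\tau\leq-1-\ell|\xi|\}$. So every point of $D\setminus W$ satisfies
$$-1-\ell|\xi|<\tau\leq-|\xi|^2/2,$$
which confines it to a bounded set depending only on $n$. Return to the original coordinates, and write $Z_x,W_x$ for the images of $Z-e_n$ and $W$. We have shown that, for some $\Lambda=\Lambda(n)$,
$$Z_x\subset D\cap B(x,\Lambda r),\qquad D\setminus W_x\subset B(x,\Lambda r).$$

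Put
$$\Gamma_x=(A^T)^{-1}\Gamma,\qquad\theta_x=Rr^{-2}\,\theta\circ A^T,\qquad\chi_x=Rr^{-2}\,\chi\circ A^T.$$
On $\Sp$ we have $\theta_x\leq1=\theta_x(u)$ and $\chi_x\leq C_0$. Both functions are supported in $\Gamma_x\cap\Sp$, a set that contains $u$ and has diameter $O(r)$. By \eqref{e:cov}, inequality \eqref{e:model} holds with $Z_x,\theta_x,\chi_x$ in place of $Z,\theta,\chi$.

\emph{Many truncations.} Let $r$ be so small that, for each $x\in Y$, the body $K_0$ coincides in $B(x,3\Lambda r)$ with the corresponding ball $D$. Take a maximal subset $Y_r\subset Y$ with mutual distances greater than $2\Lambda r$, and set
$$K_r=K_0\cap\bigcap_{x\in Y_r}W_x,\qquad\Theta=\sum_{x\in Y_r}\theta_x,\qquad X=\sum_{x\in Y_r}\chi_x.$$
Then $K_r\to K_0$ as $r\to0$. The balls $B(x,\Lambda r)$, $x\in Y_r$, are disjoint, so $Z_x\subset K_r\subset W_x$. Hence $h_{K_r}=h_{Z_x}$ on $\Gamma_x$. In particular, the faces of $K_r$ with normals in $\Gamma_x$ lie in $B(x,\Lambda r)$. So the cones $\Gamma_x$ are disjoint, which gives $\Theta\leq1$ and $X\leq C_0$.

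By locality, $K_r$ may be replaced by $Z_x$ in any mixed area measure restricted to $\Gamma_x$. Since $\chi_x$ vanishes at the facet normals of $Z_x$, we get $\int X\,dS_{K_r}=0$, and \eqref{e:U1} holds.

Let $u_x$ be the normal of $K_0$ at $x$. Multiply \eqref{e:model} for $Z_x$ by $\zeta(u_x)$ and sum over $x\in Y_r$. Replacing $\zeta(u_x)$ by $\zeta$ inside the integrals causes an error $O(r)$, uniformly in $(\zeta,M,t)$, because the total masses of the measures involved are bounded. So \eqref{e:U3} holds for small $r$.

Finally,
$$\int\zeta\Theta\,dS_{K_r}=r^{n-1}V_{n-1}(\Delta)\sum_{x\in Y_r}\zeta(u_x).$$
The sets $Y\cap B(x,2\Lambda r)$, $x\in Y_r$, cover $Y$. Each has area at most $C(n)r^{n-1}$, and the normals on it are within $O(r)$ of $u_x$. With $p=\min\{1,V_{n-1}(\Delta)/C(n)\}$ we obtain
$$\int\zeta\Theta\,dS_{K_r}\geq p\int\zeta\,dS_{K_0}-\frac1{2k}-O(r).$$
Since $\int\zeta\,dS_{K_r}\to\int\zeta\,dS_{K_0}$ uniformly on $\mathcal L$, \eqref{e:U2} holds for small $r$.

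In the symmetric case take $K_0$ and $Y$ symmetric, let $Y_r$ be maximal among symmetric separated sets, and use $-O$ at the point $-x$. Then $K_r=-K_r$.
\end{proof}

\subsection{Passing to the limit.}
For a non-empty open set $U\subset\Sp$ the condition $S_K(U)>0$ is open. It is also dense, since it holds for $K+B(0,\varepsilon)$. Together with Proposition \ref{P:dense}, this shows that most convex bodies, and most origin-symmetric ones, satisfy
$$K\in\bigcap_k\mathcal U_k,\qquad\supp S_K=\Sp.$$
Fix such a $K$, with functions $\Theta_k,X_k$ as in the definition of $\mathcal U_k$.

Along a subsequence, $\Theta_k$ converges weak-$*$ in $L^\infty(S_K)$ to a function $\rho$. By \eqref{e:U2}, $\rho\geq p$ almost everywhere. By \eqref{e:U1}, the bounded sequence $X_k$ tends to $0$ in $L^1(S_K)$, so $\int X_kf\,dS_K\to0$ for every $f\in L^1(S_K)$.

Let $M\subseteq B(0,1)$ and $t\in[0,1]$. Write $S(M,M,K[n-3],\cdot)=\tilde fS_K+\tilde\nu$ with $\tilde\nu\perp S_K$. In \eqref{e:U3} estimate the singular parts using $0\leq\Theta_k\leq1$ and $X_k\leq C_0$, and let $k\to\infty$. We get
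$$\int\zeta\rho\,(\tilde f-2tf_M+t^2)\,dS_K+\int\zeta\,d(\tilde\nu+2tC_0\nu_M)\geq0\qquad\text{for all }\zeta\in\mathcal L.$$
So the measure tested here is non-negative, and hence so is its absolutely continuous part. As $\rho\geq p$, this means
$$\tilde f-2tf_M+t^2\geq0\qquad S_K\text{-almost everywhere}.$$
This inequality is homogeneous in $(M,t)$, so it holds for all $M$ and all $t\geq0$. Letting $t$ run over the non-negative rationals gives $\tilde f\geq f_M^2$ almost everywhere. This proves \eqref{e:reverse}.

Now place the origin inside $K$, and let $M$ be normalized. Any $M$ that is not a point can be normalized by a dilation. Let $\pi$ be the probability measure $h_KS_K/(nV_n(K))$. By \eqref{e:int},
\begin{equation}\label{e:mass}
\int f_M\,d\pi=1-\sigma_K(M),\qquad\delta_K(M)=2\int(1-f_M)_+\,d\pi .
\end{equation}
Integrating $h_K$ against \eqref{e:reverse} gives
$$\int f_M^2\,d\pi\leq\frac{V(M,M,K[n-2])}{V_n(K)}=1-\frac{E(h_M,h_M)}{V_n(K)}.$$
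Therefore
\begin{equation}\label{e:quant}
\int(f_M-1)^2d\pi+\frac{E(h_M,h_M)}{V_n(K)}\leq2\,\sigma_K(M).
\end{equation}
If $\nu_M=0$, then $E(h_M,h_M)=0$. By Lemma \ref{L:P}, $\Pi h_M$ vanishes on $\supp S_K=\Sp$, so $M$ is a translate of $K$. Since $S_{K+M}\geq(n-1)S(M,K[n-2],\cdot)$, the body $K$ is weakly indecomposable. This completes the proof of Theorem \ref{T:most}.\qed

\section{A characterization of simplices}

\begin{proof}[Proof of Theorem \ref{T:simplex}]
The statement about most convex bodies follows from \eqref{e:mass}, \eqref{e:quant}, and the Cauchy--Schwarz inequality. The implication (i)$\Rightarrow$(ii) is proved in \cite{SZ}.

(ii)$\Rightarrow$(iii). Let $\varphi\geq0$ be continuous on $\Sp$. For $t>0$ consider the Wulff shape
$$K_t=\{x:\la x,u\ra\leq h_K(u)+t\varphi(u)\text{ for all }u\in\Sp\}.$$
Then $0\leq(h_{K_t}-h_K)/t\leq\varphi$. By \cite[Theorem 3.5]{SSZ2}, this quotient tends to $\varphi$ as $t\to0^+$, $S_K$-almost everywhere.

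Let $M$ be normalized. Inequality \eqref{e:B} extends to compact convex sets by continuity. It gives $\int h_L\,dS(M,K[n-2],\cdot)\leq\int h_L\,dS_K$ for all $L$, with equality for $L=K$. Take $L=K_t$, subtract the equality, and discard the singular part:
$$\int\frac{h_{K_t}-h_K}{t}\,f_M\,dS_K\leq\int\frac{h_{K_t}-h_K}{t}\,dS_K.$$
In the limit, $\int\varphi f_M\,dS_K\leq\int\varphi\,dS_K$. Hence $f_M\leq1$ almost everywhere.

(iii)$\Rightarrow$(iv). The identities \eqref{e:mass} hold for every $K$. If $f_M\leq1$, they give $\delta_K(M)=2\sigma_K(M)$.

(iv)$\Rightarrow$(i). If $K$ is not a simplex, then $\supp S_K$ has at least $n+2$ points. Condition \eqref{e:g} consists of $n+1$ linear equations, so it has a non-zero solution $g\in L^\infty(S_K)$. Let $M_t$ be as in Theorem \ref{T:dif}. By part (c), a dilation by a factor $1+O(t^2)$ turns $M_t$ into a normalized body $\widehat M_t$. By part (a),
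$$\delta_K(\widehat M_t)=\frac{|t|}{n-1}\|gS_K\|+O(t^2),\qquad\sigma_K(\widehat M_t)=O(t^2).$$
For small $t$ this contradicts (iv).
\end{proof}

\section{Supports of surface area measures}

It remains to prove Theorem \ref{T:support}. For a compact convex set $M$ that is not a point, let $M^*$ be its homothet with Steiner point $0$ and mean width $1$. These sets form a compact family in the Hausdorff distance $\dist_H$. For a polytope $P$ let $N(P)=\supp S_P$ be the set of its facet normals.

\subsection{Simple polytopes that are nearly indecomposable.}

\begin{Prop}\label{P:thin}
Let $P$ be an $n$-polytope, $U\subset\Sp$ an open set containing $N(P)$, and $\varepsilon>0$. There is a simple polytope $Q$ with $\dist_H(P,Q)<\varepsilon$ and $N(Q)\subset U$ that has the following property. If $M$ is not a point and $\supp S_{Q+M}\subseteq N(Q)$, then $\dist_H(M^*,Q^*)<\varepsilon$.
\end{Prop}

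\begin{proof}
We may assume that $P$ is simplicial. Indeed, pulling the vertices one at a time produces a simplicial polytope \cite[Section 5.2]{Gr}. When a vertex $x$ is pulled to $x'$, each new facet is $\conv(G\cup\{x'\})$, where $G\not\ni x$ is a facet of an old facet containing $x$. So the new normals tend to old ones as $x'\to x$. A simplicial polytope is indecomposable, because its $2$-faces are triangles \cite[Corollary 3.2.17]{Sch}.

For each normal cone $C$ of $P$ with $\dim C\geq3$ choose a facet $F_C$ of $C$. Choose a unit vector $a_C\in U$ in the relative interior of $F_C$; this is possible near an extreme ray of $F_C$. Then choose unit vectors $a_C^m\in U$ in the relative interior of $C$ with $a_C^m\to a_C$.

Truncate the corresponding faces of $P$, in order of increasing dimension, by hyperplanes with normals $a_C^m$ and at sufficiently small depths. This gives polytopes $Q_m\to P$ with $N(Q_m)\subset U$. The normal fan $\Sigma_m$ of $Q_m$ arises from that of $P$ by stellar subdivisions at the vectors $a_C^m$, in order of decreasing $\dim C$. Hence:
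\begin{itemize}
\item $\Sigma_m$ is simplicial and contains all $2$-dimensional normal cones of $P$;
\item every cone of $\Sigma_m$ in the relative boundary $\partial C$ spans a cone of $\Sigma_m$ together with $a_C^m$.
\end{itemize}

Suppose that $\supp S_{Q_m+M}\subseteq N(Q_m)$. Then $Q_m+M$ is a polytope whose normal fan refines $\Sigma_m$ without new rays. Since $\Sigma_m$ is simplicial, the two fans coincide. So $h_M$ is linear on each cone of $\Sigma_m$, and the same is true of $h_{M^*}$.

If no $Q_m$ with large $m$ has the required property, then a subsequence of offending sets $M_m^*$ converges to a set $M=M^*\neq P^*$. Its support function $h$ is linear on the $2$-dimensional normal cones of $P$, and for $\dim C\geq3$
\begin{equation}\label{e:T}
h(x+sa_C)=h(x)+sh(a_C),\qquad x\in\partial C,\ s\geq0.
\end{equation}

We claim that $h$ is linear on every normal cone $C$ of $P$, and argue by induction on $\dim C$. Write $F=F_C$ and $a=a_C$. By induction we may subtract a linear function so that $h=0$ on $F$. Every point of $C$ has the form $x+sa$ with $x\in\partial C$ and $s\geq0$. So \eqref{e:T} gives $h(x+sa)=h(x)$ for all $x\in C$ and $s\geq 0$.

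Let $x\in C$ and $y\in F$. For large $s$ we have $sa-y\in F$, and by subadditivity
$$h(x)=h(x+sa)\leq h(x+y)+h(sa-y)=h(x+y)\leq h(x).$$
Thus on $C$ the value $h(x)$ depends only on the class of $x$ modulo the span of $F$. These classes form a half-line and $h$ is homogeneous, so $h$ is linear on $C$. This proves the claim.

By the claim, $M$ is a summand of a dilate of $P$ \cite[Section 3.2]{Sch}. Since $P$ is indecomposable, $M=P^*$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:support}.}
Start with any $n$-polytope $P_0$ and any $\eta_0>0$ smaller than its inradius. We construct polytopes $P_k$ and numbers $0<\eta_k\leq\eta_{k-1}/2$. Let $\Omega_k$ denote the closed $\eta_k$-neighborhood of $N(P_k)$ in $\Sp$.

Given $P_{k-1}$ and $\eta_{k-1}$, apply Proposition \ref{P:thin} to $P_{k-1}$ with $\varepsilon=\min\{1/k,\eta_{k-1}/2\}$ and with $U$ the open $(\eta_{k-1}/2)$-neighborhood of $N(P_{k-1})$. Call the result $P_k$. Next choose $\eta_k$ so small that, for all convex bodies $K$ and all $M=M^*$,
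\begin{equation}\label{e:stage}
\dist_H(K,P_k)\leq\eta_k,\quad\supp S_{K+M}\subseteq\Omega_k\quad\Longrightarrow\quad\dist_H(M,K^*)\leq 2/k.
\end{equation}
Such an $\eta_k$ exists. Otherwise, compactness and weak continuity would produce $M=M^*$ with $\supp S_{P_k+M}\subseteq N(P_k)$ and $\dist_H(M,P_k^*)\geq2/k$, contrary to the choice of $P_k$.

The sets $\Omega_k$ are nested, and so are the closed Hausdorff balls of radius $\eta_k$ about $P_k$. Hence $P_k$ converges to a convex body $K$ with $\dist_H(K,P_k)\leq\eta_k$ and $\supp S_K\subseteq\Omega_k$ for all $k\geq0$.

Suppose that $M$ is not a point and $\supp S_{K+M}\subseteq\supp S_K$. The support of $S_{K+M}$ is the union of the supports of the measures $S(M[j],K[n-1-j],\cdot)$, so it does not change when $M$ is replaced by $M^*$. Then \eqref{e:stage} applies for every $k\geq1$ and gives $M^*=K^*$. Since $P_0$ and $\eta_0$ were arbitrary, the bodies obtained in this way are dense.\qed

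\end{document}
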